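\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.7cm]{geometry}

\title{A switching proof of Johansson's theorem for correspondence coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theoexplicit}{Theorem~\ref{theo:main}$'$}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Bernshteyn~\cite{B16}, extending a theorem of Johansson~\cite{Johansson}, proved that a triangle-free graph $G$ of maximum degree $\Delta$ has correspondence chromatic number $\chi_c(G)=O(\Delta/\ln\Delta)$. The simplest previous proofs combine an induction on the number of colorings with a coupon-collector estimate. We replace that estimate by a switching: the colors available at each neighbor of a new vertex are split into pairs, and a neighbor that is in the way moves to the other color of its pair. The resulting proof uses no probability, convexity, or asymptotic estimates, and it gives $\chi_c(G)\leq\lceil 3\Delta/t\rceil+t2^t$ for every positive integer $t$. With larger blocks in place of pairs, the same count gives $\chi_c(G)\leq(1+o(1))\Delta/\ln\Delta$.
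\end{abstract}

\section{Introduction}

A graph\footnote{Throughout, graphs are finite and have no loops or multiple edges.} of maximum degree $\Delta$ can be colored greedily from any lists of $\Delta+1$ colors. Johansson showed that forbidding triangles saves a logarithmic factor in this bound on the list chromatic number $\chi_\ell$.

\begin{theo}[Johansson~\cite{Johansson}]\label{theo:Johansson}
Triangle-free graphs $G$ of maximum degree $\Delta$ satisfy $\chi_\ell(G)=O(\Delta/\ln\Delta)$.
\end{theo}

We work with \emph{correspondence coloring}, or \emph{DP-coloring}, due to Dvo\v{r}\'{a}k and Postle~\cite{DP}, in which each edge has its own rule for which colors conflict.

\begin{defn}
A \emph{cover} $(L,H)$ of a graph $G$ consists of a graph $H$, whose vertices are called \emph{colors}, and a partition of $V(H)$ into \emph{lists} $L(v)$, $v\in V(G)$. Every edge of $H$ must join the lists of two adjacent vertices of $G$, and no color may have more than one neighbor in any one list. We write $x\sim y$ when $xy\in E(H)$.
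\end{defn}

\begin{defn}
Given a cover, a \emph{coloring} of a set $S\subseteq V(G)$ is a map $c$ on $S$ such that $c(u)\in L(u)$ and $c(u)\not\sim c(w)$ for all $u$, $w\in S$. The \emph{correspondence chromatic number} $\chi_c(G)$ is the smallest $k$ such that $V(G)$ has a coloring in every cover whose lists have at least $k$ colors.
\end{defn}

List coloring is the case in which $H$ joins copies of the same color, so $\chi_\ell(G)\leq\chi_c(G)$. Our purpose is to give an elementary proof of the following extension of Theorem~\ref{theo:Johansson}. Bernshteyn~\cite{B16} obtained it by the semi-random method, with $120$ in place of $17$ and for large $\Delta$.

\begin{theo}\label{theo:main}
If $G$ is triangle-free and has maximum degree at most $\Delta$, where $\Delta\geq 2$, then
$$
\chi_c(G)\leq\frac{17\Delta}{\ln\Delta}.
$$
\end{theo}

Molloy~\cite{Molloy} lowered the constant in Theorem~\ref{theo:Johansson} to $1+o(1)$ using entropy compression, and Bernshteyn~\cite{B19} did the same for $\chi_c$ using the lopsided Lov\'{a}sz Local Lemma. Our argument recovers this bound as well.

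\begin{theo}[Bernshteyn~\cite{B19}]\label{theo:sharp}
If $G$ is triangle-free and has maximum degree at most $\Delta$, then, as $\Delta\to\infty$,
$$
\chi_c(G)\leq(1+o(1))\frac{\Delta}{\ln\Delta}.
$$
\end{theo}

\begin{remk}
These bounds have the right order for every regular triangle-free graph, because $\chi_c(G)\geq(d/2)/\ln(d/2)$ whenever $G$ has average degree $d\geq 2e$~\cite{B16}. We have nothing to add to the proof in~\cite{B16}, which runs as follows. If $k\leq(d/2)/\ln(d/2)$, then $k\ln k\leq d/2$. Give the $n$ vertices lists of size $k$, and put independent uniformly random perfect matchings along the edges. The expected number of colorings of $V(G)$ is $k^n(1-1/k)^{dn/2}<(ke^{-d/(2k)})^n\leq 1$, so some cover has none.
\end{remk}

The simplest earlier proofs that we know of rest on the counting method of Rosenfeld~\cite{Rosenfeld}. It was applied to this problem by Hurley and Pirot~\cite{HP} and, in a different way, by Bernshteyn, Brazelton, Cao, and Kang~\cite{BBCK}. Closest to this note are~\cite{HP} and its streamlined versions by Martinsson~\cite{Martinsson} and by Kang and Rosenfeld~\cite{KR}. These three papers treat ordinary or list coloring, and Hurley and Pirot point out that the method adapts to covers. They show by induction that adding a vertex $v$ multiplies the number of colorings by a large factor. To do so, they take a random coloring of the other vertices and show that few neighbors of $v$ have a short list of available colors. They then condition on the colors of those neighbors and of all non-neighbors. What remains is a coupon-collector problem with sets of unequal sizes, which is solved by the AM--GM inequality or convexity. The outcome is averaged using Markov's or Jensen's inequality.

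From that work we keep the induction, and the idea of counting the colorings in which a neighbor is troublesome by deleting that neighbor. Recoloring an independent neighborhood is already central to Molloy's proof. What is new here, to our knowledge, is the pairing of available colors and the resulting switching. Once no neighbor has more than two options, the pigeonhole principle is enough, and the whole probabilistic analysis gives way to one linear inequality between numbers of colorings (Lemma~\ref{lemma:switch}).

Section~\ref{sec:main} contains the complete proof of Theorem~\ref{theo:main}. Section~\ref{sec:sharp} gives the small change needed for Theorem~\ref{theo:sharp}. Neither relies on any outside result.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

Theorem~\ref{theo:main} will follow by choosing $t$ in the next statement.

\begin{theoexplicit}
If $G$ is triangle-free and has maximum degree at most $\Delta$, then for every positive integer $t$,
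$$
\chi_c(G)\leq\left\lceil\frac{3\Delta}{t}\right\rceil+t2^t.
$$
\end{theoexplicit}

\subsection{Outline of the proof}

Fix $G$, $\Delta$, $t$, and a cover $(L,H)$ of $G$. After discarding surplus colors, we may assume that all lists have the same size $k$. Let $Z(S)$ be the number of colorings of $S\subseteq V(G)$, so that $Z(\emptyset)=1$. We write $S+v$ for $S\cup\{v\}$ and $S-u$ for $S\setminus\{u\}$.

\begin{lemma}[Switching]\label{lemma:switch}
Let $S\subseteq V(G)$, $v\in V(G)\setminus S$, and $N\coloneqq N_G(v)\cap S$. Then
$$
k\,Z(S)\;\leq\;\sum_{u\in N}Z(S-u)\;+\;\frac{2\Delta}{t}\,Z(S)\;+\;2^t\,Z(S+v).
$$
\end{lemma}

The left side counts the \emph{attempts} $(c,x)$, where $c$ is a coloring of $S$ and $x\in L(v)$ is a color proposed for $v$. The three terms on the right account for the attempts in which a conflicting neighbor has no spare color, those that involve too many neighbors, and those that can be repaired. We prove the lemma in Subsection~\ref{subsec:switch} and deduce the theorem by induction in Subsection~\ref{subsec:finish}.

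\subsection{Proof of Lemma~\ref{lemma:switch}}\label{subsec:switch}

Fix a linear order on the colors. Given a coloring $c$ of $S$ and a vertex $u\in N$, call $y\in L(u)$ \emph{available} if $y\not\sim c(w)$ for all $w\in S\setminus N$. Split the available colors of $u$, in order, into pairs, with one singleton at the end if their number is odd. Call these parts \emph{blocks}. They depend only on the restriction of $c$ to $S\setminus N$. Since $G$ is triangle-free, $N$ is independent, and so
\begin{equation}\label{eq:free}
\text{\emph{recoloring vertices of $N$ with any of their available colors gives another coloring of $S$.}}
\end{equation}

Let $B_c(u)$ be the block containing $c(u)$. Say that $u$ \emph{threatens} $x\in L(v)$ if $x$ has a neighbor in $B_c(u)$. An attempt $(c,x)$ is \emph{stuck} if $x$ is threatened by some $u$ with $|B_c(u)|=1$, \emph{crowded} if $x$ is threatened by more than $t$ vertices, and \emph{good} if it is neither.

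\paragraph{Stuck attempts.} Such an attempt is determined by $u$ and the restriction of $c$ to $S-u$. Indeed, the restriction determines the blocks, $c(u)$ is the color in the only singleton block of $u$, and $x$ is the only neighbor of $c(u)$ in $L(v)$. So there are at most $\sum_{u\in N}Z(S-u)$ stuck attempts.

\paragraph{Crowded attempts.} For a fixed $c$, each vertex of $N$ threatens at most two colors, so at most $2\Delta/t$ colors are threatened by more than $t$ vertices. So there are at most $(2\Delta/t)Z(S)$ crowded attempts.

\paragraph{Good attempts.} Switch every $u\in N$ with $c(u)\sim x$ to the other color of $B_c(u)$. That color exists because the attempt is not stuck, and it is not adjacent to $x$ because $x$ has only one neighbor in $L(u)$. Now give $v$ the color $x$. By~\eqref{eq:free}, the result is a coloring $g$ of $S+v$.

From $g$ we can read off $x=g(v)$, the restriction of $c$ to $S\setminus N$, and hence each $B_c(u)$, which is the block containing $g(u)$. Thus $g$ determines the set of vertices that threaten $x$. This set has at most $t$ elements, and $c$ is recovered by switching back a subset of it. Each $g$ therefore arises at most $2^t$ times, so there are at most $2^tZ(S+v)$ good attempts.

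\medskip
Adding the three bounds proves the lemma.\qed

\subsection{Finishing the proof of Theorem~\ref{theo:main}}\label{subsec:finish}

Let $k\geq 3\Delta/t+t2^t$. We show by induction on $|S|$ that
$$
Z(S+v)\geq t\,Z(S)\qquad\text{for all }S\subseteq V(G)\text{ and }v\in V(G)\setminus S.
$$
The induction hypothesis gives $Z(S-u)\leq Z(S)/t$ for each $u\in S$ (when $S=\emptyset$, this is vacuous). By Lemma~\ref{lemma:switch},
$$
2^tZ(S+v)\;\geq\;\left(k-\frac{\Delta}{t}-\frac{2\Delta}{t}\right)Z(S)\;\geq\;t2^tZ(S),
$$
which completes the induction. Hence $Z(V(G))\geq t^{|V(G)|}>0$, and Theorem~\ref{theo:main}$'$ is proved.

For Theorem~\ref{theo:main}, take $t\coloneqq\lceil\log_4\Delta\rceil$. Then $1\leq t\leq\Delta$ and $t^22^t\leq 2\cdot 4^t\leq 8\Delta$, so
$$
\chi_c(G)\;\leq\;\frac{3\Delta}{t}+1+\frac{8\Delta}{t}\;\leq\;\frac{12\Delta}{\log_4\Delta}\;\leq\;\frac{17\Delta}{\ln\Delta}.
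$$
This proves Theorem~\ref{theo:main}.\qed

\section{Proof of Theorem~\ref{theo:sharp}}\label{sec:sharp}

Fix an integer $r\geq 2$. In Subsection~\ref{subsec:switch}, split the available colors of each $u\in N$ into blocks of size $r$ followed by at most $r-1$ singletons, and leave the other definitions unchanged. We claim that
\begin{equation}\label{eq:blocks}
k\,Z(S)\;\leq\;(r-1)\sum_{u\in N}Z(S-u)\;+\;\frac{r\Delta}{t}\,Z(S)\;+\;\left(\frac{r}{r-1}\right)^tZ(S+v).
\end{equation}
The first two terms bound the stuck and the crowded attempts as before, since each $u$ now has at most $r-1$ singleton blocks and threatens at most $r$ colors.

For the third term, group the good attempts $(c,x)$ according to $x$, the restriction of $c$ to $S\setminus N$, and the blocks $B_c(u)$, $u\in N$. These data decide whether an attempt is good, so by~\eqref{eq:free} the values $(c(u))_{u\in N}$ in one group range over the whole product $\prod_{u\in N}B_c(u)$. At most $t$ of the factors contain a neighbor of $x$. Each of them has size $r$ and contains only one such neighbor. Hence, for at least a $(1-1/r)^t$ fraction of the attempts in each group, setting $c(v)\coloneqq x$ already gives a coloring of $S+v$. Distinct attempts give distinct colorings, and \eqref{eq:blocks} follows.

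Now suppose that $\ell>0$ and
\begin{equation}\label{eq:k}
k\;\geq\;\frac{(r-1)\Delta}{\ell}+\frac{r\Delta}{t}+\ell\left(\frac{r}{r-1}\right)^t.
\end{equation}
Substituting $Z(S-u)\leq Z(S)/\ell$ into~\eqref{eq:blocks} gives $Z(S+v)\geq\ell\,Z(S)$. So, by induction as in Subsection~\ref{subsec:finish}, $V(G)$ has a coloring. For large $\Delta$, put
$$
\lambda\coloneqq\ln\Delta,\qquad r\coloneqq\lceil\lambda\rceil,\qquad \ell\coloneqq\lambda^3,\qquad t\coloneqq\lfloor(r-1)(\lambda-5\ln\lambda)\rfloor.
$$
Then $(r/(r-1))^t\leq e^{t/(r-1)}\leq\Delta/\lambda^5$. The first and third terms in~\eqref{eq:k} are thus at most $\Delta/\lambda^2$ each, and the second is $(1+o(1))\Delta/\lambda$. This proves Theorem~\ref{theo:sharp}.\qed

\end{document}
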